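\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\F{\mathbb F}

\begin{document}

\title{Sets of integers with doubling less than 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freiman's $3k-4$ theorem places a large set $A$ of integers with $|A+A|\leq K|A|$, where $K<3$, inside an arithmetic progression of length about $(K-1)|A|$. We find the sharp covering theorem for every $K<4$. If $3\leq K<4$, then $A$ lies in boundedly many parallel progressions of total length at most $(4-2\sqrt{4-K}+\e)|A|$. The constant is best possible, and no finite constant works above $4$. The main tool is an elementary proof, with polynomial bounds, of the structure theorem of Eberhard, Green and Manners: $A$ has density at least $2/K-\e$ on a progression of length $\e^{O(1)}|A|$. We also show that the natural extension of this to multidimensional progressions fails for every $K>4$.
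\end{abstract}

\maketitle

\section{Introduction}

In 1959 Freiman \cite{Freiman} proved that a finite set $A$ of integers with $|A+A|\leq 3|A|-4$ is contained in an arithmetic progression of length at most $|A+A|-|A|+1$. With a single progression the threshold 3 cannot be raised, as a union of two distant intervals shows. The real limit of one-dimensional behaviour is 4, the doubling constant of a large square grid. By a later theorem of Freiman (see \cite{Bilu}), if $|A+A|\leq K|A|$ with $K<4$, then $A$ is covered by boundedly many parallel progressions of total length $O_K(|A|)$. That argument gives no indication of the true constant.

Our first theorem determines it. Define
\[
\Phi(K)=\begin{cases}K-1&\text{if }2\leq K\leq 3,\\ 4-2\sqrt{4-K}&\text{if }3\leq K<4.\end{cases}
\]
A \emph{progression} is a finite arithmetic progression, and its \emph{length} is its number of terms. We write $A\pm A$ for either one of $A+A$ and $A-A$. Implied constants are absolute unless we say otherwise.

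\begin{theorem}\label{main1}
Let $2\leq K<4$ and $0<\e\leq\min\{4-K,1/2\}$, and let $A\subseteq\Z$ be a finite non-empty set with $|A\pm A|\leq K|A|$. Then $A$ is contained in a union of at most $\exp(\e^{-O(1)})$ progressions that have the same common difference and total length at most $(\Phi(K)+\e)|A|$.
\end{theorem}

The proof rests on a second theorem, which finds one long progression on which $A$ is dense.

\begin{theorem}\label{main2}
Under the hypotheses of Theorem \ref{main1} there is a progression $P\subseteq\Z$ with
\[
|P|\gg\e^{29}|A|\qquad\text{and}\qquad |A\cap P|\geq\max\{1/2,\,2/K-\e\}\,|P|.
\]
\end{theorem}

Random subsets of an interval show that the density $2/K$ is best possible. To see where $\Phi$ comes from, fix an irrational $\alpha$ and a real $v>0$, write $\|\cdot\|$ for the distance to the nearest integer, and let
\[
A=\Big\{n\in\Z:\ \|n\alpha\|\leq\frac{1-|n|/N}{2v}\Big\}.
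\]
Every $n\in A\pm A$ satisfies $\|n\alpha\|\leq(2-|n|/N)/2v$. By Weyl's equidistribution theorem, as $N\to\infty$,
\[
\frac{|A|}N\to\int_{-1}^1\min\Big\{1,\frac{1-|x|}v\Big\}\,dx,\qquad
\frac{|A\pm A|}N\leq\int_{-2}^2\min\Big\{1,\frac{2-|x|}v\Big\}\,dx+o(1).
\]

If $M$ is fixed, then any $M$ progressions that cover $A$ have total length at least $(2-o(1))N$. Indeed, we may take them to lie in $[-N,N]$. Suppose that they miss $\tau N$ integers there, and discard those of length less than $\sigma N/M$. The others have bounded common differences, so the uncovered part of $[-N,N]$ is a union of boundedly many progressions of bounded common difference. By Weyl's theorem it contains $\gg_v\tau^2N$ points of $A$. When $\sigma$ is small, this is more than the discarded progressions can hold.

For $1\leq v<2$ the doubling constant of $A$ is at most $K+o(1)$ with $K=4v-v^2$, and $2N/|A|\to 2v=\Phi(K)$. For $v<1$ the same holds with $K=(4-v)/(2-v)$ and $2N/|A|\to K-1$. As $\Phi$ is continuous, it cannot be lowered at any point. For $v\geq2$ the doubling constant is at most $4+o(1)$ while $2N/|A|\to2v$, so there is no theorem of this kind for $K>4$.
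\medskip

We now describe the closest earlier work. Eberhard, Green and Manners \cite[Theorem 6.4]{EGM} proved that if $|A-A|\leq(4-\e)|A|$, then $A$ has density at least $1/2+c\e$ on a progression of length $\gg_\e|A|$. Their proof uses the arithmetic regularity lemma. They single out this step as the main obstacle to effective bounds in their work on sum-free sets, and suggest that it might have an elementary replacement. A recent effective substitute for sum-free sets, due to Zhang \cite[Proposition 2.1]{Zhang}, involves a modulus of size $\exp(O(1/\e))$. Jin \cite{Jin} gave an exact description of large sets with doubling slightly above 3. Further structural results around the threshold 4 are due to van Hintum and Keevash \cite{vHK} and to Jing and Mudgal \cite{JM}.

Our starting point is the work of Franchi, Gowers and Yip \cite{FGY}. They proved that a Borel set $A\subseteq\R$ of finite measure satisfies $|A\pm A|\geq4|A|-2d(A)$, where $d(A)$ is the supremum of $2|A\cap I|-|I|$ over intervals $I$. This gives the real analogue of Theorem \ref{main2} with optimal bounds. The inequality does not survive the passage to integers and progressions. If $A$ consists of $0,1,\dots,N$ and the even numbers up to $2N$, then $|A+A|\sim7N/2$, whereas $4|A|-2d(A)\sim4N$. We keep their idea of sweeping through the sumset using intervals all of whose initial segments are dense, but use it at every density, with a form of Mann's theorem in place of the pigeonhole principle. We do not recover their linear dependence on $\e$, and we do not expect the exponent 29 or the number of progressions in Theorem \ref{main1} to be optimal.

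If one gives up the sharp constant, then polynomially many progressions suffice.

\begin{corollary}\label{crude}
Let $A$ and $P$ be as in Theorem \ref{main2}, and partition $\Z$ into progressions of length at least $|P|$ with the same common difference as $P$. Then at most $16|A|/|P|$ of them meet $A$. In particular, $A$ is covered by $O(\e^{-29})$ translates of $P$ of total length at most $16|A|$.
\end{corollary}

\begin{proof}
Choose a point $a\in A$ from each part that meets $A$. The sets $a\pm(A\cap P)$ lie in $A\pm A$, each has at least $|P|/2$ elements, and no integer belongs to more than two of them.
\end{proof}

Theorem \ref{main2} loses nothing in the doubling constant: the trivial estimate $|P+P|<2|P|$ already shows that $A\cap P$ has doubling at most $K+O(\e)$. Green \cite{Green} has asked whether, for every $K$, one can find a large structured subset whose doubling is obviously at most $K+\e$. The question is informal, but the natural candidates are the intersections of $A$ with \emph{proper generalized progressions}. These are the sets
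\[
P=\{x_0+n_1x_1+\dots+n_dx_d:0\leq n_i<L_i\}\qquad\text{with }|P|=L_1\cdots L_d,
\]
and for them the trivial estimate is $|P\pm P|\leq\prod_i(2L_i-1)$. In this form the answer is negative for every $K>4$.

\begin{theorem}\label{main3}
For every $K>4$ there are $\eta>0$ and finite sets $A_N\subseteq\Z$ with the following properties. For each $c>0$ and all sufficiently large $N$, both $|A_N+A_N|$ and $|A_N-A_N|$ are at most $K|A_N|$, and every proper generalized progression $P$ with $|P|\geq c|A_N|$ satisfies
\[
\prod_{i=1}^d(2L_i-1)\geq(K+\eta)\,|A_N\cap P|.
\]
\end{theorem}

\subsection{Statement about AI use}
The proofs in this paper were found and written by an AI system. They have not been refereed or formally verified.

\section{From coverings to level sets}

Suppose that $A$ had a well-defined local density $f$ with no hidden periodicity. Then one would expect $A+A$ to have density at least $\min\{1,f(x)+f(y)\}$ near $x+y$. So if $U_s$ is the set where $f\geq s$, and $s+s'\leq1$, then $A+A$ should have density at least $s+s'$ on $U_s+U_{s'}$. For $s=0$ this should hold with $U_0$ a small neighbourhood of the whole of $A$, and that is the set whose size we want to bound. The following lemma, proved in Section \ref{sec:key}, makes this precise.

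\begin{lemma}\label{key}
Let $A$ and $\e$ be as in Theorem \ref{main1}, and let $0<\delta\leq\e$ be sufficiently small. Unless $|A|\leq\exp(\delta^{-O(1)})$, there are a number $\theta\in(0,1]$, non-empty sets $U_s\subseteq\Z$ $(0\leq s\leq\theta)$ of size at most $64|A|$, and a function $\rho:\Z\to[0,1]$ with the following properties.
\begin{enumerate}[(i)]
\item $U_0$ contains $A$ and is a disjoint union of at most $\exp(\delta^{-O(1)})$ progressions with the same common difference.
\item $|U_s|$ is non-increasing for $s>0$, and $\int_0^\theta|U_s|\,ds\geq(1-O(\delta))|A|$.
\item $\sum_z\rho(z)=|A\pm A|$, and $\rho\geq s+s'-O(\delta)$ on $U_s\pm U_{s'}$ whenever $s'>0$ and $s+s'\leq1$.
\end{enumerate}
\end{lemma}

The function $\Phi$ arises from the next inequality. By duality it is a limiting case of the criterion of Wang and Wang \cite{WW} for joint mixability, but it has a short direct proof.

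\begin{lemma}\label{oned}
Let $0<\theta\leq1$ and $v=\min\{2,1/\theta\}$. Let $u:[0,\theta]\to[0,\infty)$ and $w:(0,1]\to[0,\infty)$ be bounded and measurable, with $w(s+s')\geq u(s)+u(s')$ whenever $0<s+s'\leq1$. Then
\[
\int_0^1w\geq(2-v)\,u(0)+v^2\int_0^\theta u.
\]
\end{lemma}

\begin{proof}
If $\theta\leq1/2$, integrate the inequality $w(2s)\geq2u(s)$.

For $\theta>1/2$ we shall not need $u$ and $w$ to be non-negative. Subtracting $p+qs$ from $u(s)$ and $2p+qt$ from $w(t)$ preserves the hypothesis and lowers both sides of the conclusion by $2p+q/2$. So, writing $G(x)=\int_0^xu$, we may assume that $u(0)=G(\theta)=0$, and we must show that $\int_0^1w\geq0$.

Let $x$ be the largest element of $[0,1-\theta]$ with $G(x)\geq0$. Then
\[
\int_0^{\theta+x}w\geq(\theta+x)\int_0^1\big(u(\lambda\theta)+u(\lambda x)\big)\,d\lambda\geq0,
\]
where for $x=0$ we use the fact that $u(0)=0$. If $\theta+x<t\leq1$, then $G(t-\theta)<0$. Averaging the inequality $w(t)\geq u(s)+u(t-s)$ over $s\in[t-\theta,\theta]$ therefore gives
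\[
w(t)\geq\frac{2\big(G(\theta)-G(t-\theta)\big)}{2\theta-t}>0.\qedhere
\]
\end{proof}

\begin{proof}[Reduction of Theorem \ref{main1} to Lemma \ref{key}]
Take $\delta=c\e^2$, where $c$ is a small absolute constant. If $|A|\leq\exp(\delta^{-O(1)})$, then we cover $A$ by singletons. So we may assume that $|A|\geq1/\delta$ and that (i), (ii) and (iii) hold. Let $C\delta$ be the error term in (iii). Put $u(s)=|U_s|$, and put
\[
w(t)=1+|\{z:\rho(z)\geq t-C\delta\}|\quad\text{for }t>C\delta,\qquad w(t)=128|A|\quad\text{for }t\leq C\delta.
\]
Since $|U_s\pm U_{s'}|\geq|U_s|+|U_{s'}|-1$, the hypothesis of Lemma \ref{oned} holds. Moreover $\int_0^1w\leq|A\pm A|+O(\delta|A|)$.

Let $S=|U_0|/|A|$ and $K'=K+\e^2/4$, so that $K'<4$. If $c$ is small enough, then Lemma \ref{oned} and (ii) give $(2-v)S+v^2\leq K'$ for some $v\in[1,2]$. Hence $y=2-v$ lies in $(0,1]$, and
\[
S\leq4-y-\frac{4-K'}y.
\]
The right-hand side is largest at $y=\min\{1,\sqrt{4-K'}\}$, where it equals $\Phi(K')$. Finally, $\Phi(K')\leq\Phi(K)+2\sqrt{K'-K}=\Phi(K)+\e$, so $U_0$ is the required cover.
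\end{proof}

\section{Proof of Theorem \ref{main2}}

In this section sets are finite subsets of $\R$, and progressions may have any real common difference. We write $X(t)=|X\cap(-\infty,t)|$. For $\gamma>0$ the function $X(t)-\gamma t$ is lower semicontinuous, so it attains its minimum on every compact interval. A minimizer other than the right end-point must belong to $X$.

\subsection{The Dyson transform and its properties}

The \emph{transform with shift $e$} \cite{Dyson} replaces a pair $(X,Y)$ by
\[
\big(X\cup(Y+e),\ Y\cap(X-e)\big).
\]
The new sumset is contained in the old one. The transform is monotone: enlarging both inputs can only enlarge both outputs. We think of it as \emph{moving} each $y\in Y$ with $y+e\notin X$ out of $Y$ and into $X$, at position $y+e$. Thus $|X|+|Y|$ is conserved, and in a sequence of transforms each point is moved at most once.

We begin with Mann's theorem \cite{Mann} for sets of reals. The proof is Dyson's, arranged in the subadditive form associated with van der Corput.

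\begin{lemma}\label{mann}
Let $X,Y\subseteq[0,\infty)$ both contain $0$, and suppose that $X(t)+Y(t)-1\geq\gamma t$ for $0<t\leq T$. Then $(X+Y)(T)\geq\gamma T$.
\end{lemma}

\begin{proof}
As long as the current $Y$ is not $\{0\}$, apply the transform whose shift is the least $e$ in the current $X$ with $Y+e\not\subseteq X$. Such an $e$ exists, since $\max X$ qualifies. The point $0$ stays in $Y$ and the points added to $X$ exceed $e$, so the shifts strictly increase. We end with a pair $(Z,\{0\})$, where $Z\subseteq X+Y$.

We prove that $Z(t)\geq\gamma t$ for $0<t\leq T$, by induction on $Z(t)$. If every $y\in Y\cap(0,t)$ is moved to a position below $t$, then $Z(t)\geq X(t)+Y(t)-1$ and we are done. Otherwise some $y\in Y\cap(0,t)$ is moved by a shift $e\geq t-y$. Every $z\in Z$ with $z<t-y$ is already present at that step, so $z+y\in Z$ by the minimality of $e$. Hence $Z(t)\geq Z(y)+Z(t-y)$. Both terms on the right are positive, and hence less than $Z(t)$, so the inductive hypothesis applies to them.
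\end{proof}

The term $-1$ cannot be dropped, as one sees by taking $X=Y$ to be a progression. We shall show that it can be dropped at a small cost when $X$ and $Y$ are not too dense on long progressions. As in Kneser's work \cite{Kneser}, the reason is that transforms can move almost all of $Y$ into $X$ unless $X$ becomes periodic. Here only short shifts are allowed, and to obtain polynomial bounds we charge for the distance that points travel.

\begin{lemma}\label{dissolve}
Let $0<\eta\leq1/2$ and $W>0$. Let $X_0,Y_0\subseteq[0,W]$ both contain $0$, with $|X_0|+|Y_0|\leq M$. Suppose that for some positive integer $\ell\leq\eta^7M$ we have $|X_0\cap P|+|Y_0\cap P|\leq\ell$ for every progression $P$ of length $\ell$. Then some sequence of transforms, with shifts of modulus less than $\eta W$, takes $(X_0,Y_0)$ to a pair $(X,Y)$ with $1\leq|Y|\leq4\eta M$.
\end{lemma}

\begin{proof}
For $E\geq\eta^5W$, consider the sequences of transforms that begin with the shift $0$, use only shifts of modulus less than $E$, move at least one point at each later step, and end with a pair $(X,Y)$ in which $Y\ne\emptyset$. There are finitely many of them, and for each we have $X\supseteq X_0\cup Y_0$. Let $D$ be the total distance travelled by the moved points, and define
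\[
\Psi(E)=\min\big(|Y|+D/E\big)-2\eta M.
\]
We claim that a minimizing sequence satisfies
\begin{equation}\label{flux}
|Y|\leq2\eta M+2D/E.
\end{equation}

We may assume that $|Y|>2\eta M$. As $\eta M\geq1$, the set $Y$ then contains points $y_0$ and $y_0+q$ with $0<q\leq W/\eta M$. In particular $\ell q\leq\eta E$.

Let $|e|<E$. Then either all or none of the points of $Y+e$ lie in $X$, since otherwise one more transform, with shift $e$, would decrease $|Y|+D/E$. Suppose that also $|e+q|<E$. The sets $Y+e$ and $Y+e+q$ have the point $y_0+e+q$ in common, so the same alternative holds for both. It follows that a progression of common difference $q$ lying in $(y-E,y+E)$, where $y\in Y$, is either contained in $X$ or disjoint from $X$.

Let $\chi(x)=\max\{0,1-2\operatorname{dist}(x,Y)/E\}$, and write $\chi(S)=\sum_{x\in S}\chi(x)$. Partition $\R$ into progressions $P$ of length $\ell$ and common difference $q$. On each of them $\chi$ varies by at most $2\eta$. If $\chi$ does not vanish on $P$, then $P$ lies in some interval $(y-E,y+E)$ with $y\in Y$. In that case $P$ is contained in $X$ or disjoint from it, and either way
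\[
|X\cap P|\geq|X_0\cap P|+|Y_0\cap P|.
\]
Multiplying by $\min_P\chi$ and summing over $P$ gives $\chi(X)\geq\chi(X_0)+\chi(Y_0)-2\eta M$. On the other hand, $\chi$ is $(2/E)$-Lipschitz and equals 1 on $Y$, so
\[
\chi(X)+|Y|\leq\chi(X_0)+\chi(Y_0)+2D/E.
\]
These two inequalities prove \eqref{flux}.

By \eqref{flux} we have $\Psi(E)\leq3D/E$. The same sequence is allowed for $2E$, so
\[
\Psi(2E)\leq\Psi(E)-D/2E\leq\tfrac56\Psi(E).
\]
Choose $j$ with $2^j\leq\eta^{-4}<2^{j+1}$. Since $\Psi(\eta^5W)\leq M$ and $(5/6)^4<1/2$, we obtain $\Psi(2^j\eta^5W)\leq2^{-j/4}M\leq2\eta M$. A minimizing sequence for $E=2^j\eta^5W$ is therefore as required.
\end{proof}

The next lemma is the form of Mann's theorem that we use in the proofs of both Theorem \ref{main1} and Theorem \ref{main2}.

\begin{lemma}\label{robust}
Let $0<\delta\leq1/4$ and $1/2\leq\kappa\leq1$, and let $X,Y\subseteq[0,\infty)$ both contain $0$. Suppose that $|X\cap P|+|Y\cap P|\leq\ell/\kappa$ for every progression $P$ of length $\ell$, and that $X(t)+Y(t)\geq\gamma t$ for $0\leq t\leq T$, where $\gamma\geq0$. Then
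\[
(X+Y)(T)\geq(\kappa-\delta)\gamma T-O(\delta^{-20}\ell).
\]
\end{lemma}

\begin{proof}
Let $\eta=c\delta^2$, where $c$ is a small absolute constant, and let $M=\lceil\eta^{-10}\ell\rceil$. We prove the result with error term $2M$, so we may assume that $\gamma T>2M$. Put $W=M/\gamma$. Take the $M$ smallest points of $X$ and $Y$, counted with multiplicity. They lie in $[0,W)$, and for $t\leq W$ at least $\gamma t$ of them lie below $t$.

We first thin out these points. Keep the two copies of $0$, and keep each of the others independently with probability $\kappa-\eta$. This gives sets $X_0\subseteq X$ and $Y_0\subseteq Y$. Let $\ell'$ be a multiple of $\ell$ between $\eta^7M/2$ and $\eta^7M$. A progression of length $\ell'$ contains at most $\ell'/\kappa\leq2\ell'$ of the $M$ points, and the expected number that are kept is at most $(1-\eta)\ell'+2\leq(1-\eta/2)\ell'$. By Hoeffding's inequality, the probability that more than $\ell'$ are kept is at most
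\[
\exp(-\eta^2\ell'/4)\leq\exp(-M^{1/10}/8).
\]
At most $M^4$ such progressions pass through two distinct points of our collection, and the others can be ignored. Similarly, for each $t$ the number of kept points below $t$ falls short of its mean by $\eta M$ with probability at most $\exp(-2\eta^2M)$, and there are only $M$ different events of this kind. As $c$ is small, $M$ is large. So we can choose $X_0$ and $Y_0$ to satisfy the hypotheses of Lemma \ref{dissolve}, with $\ell'$ in place of $\ell$, and also
\[
X_0(t)+Y_0(t)\geq\kappa\gamma t-2\eta M\qquad(t\leq W).
\]

Take the sequence of transforms that Lemma \ref{dissolve} provides for $(X_0,Y_0)$, and apply it to the whole pair $(X,Y)$. Call the result $(X',Y')$. Each point moves by less than $\eta W$, and $\gamma\eta W=\eta M$. Therefore $X'(-\eta W)=0$ and
\begin{equation}\label{far}
X'(t)+Y'(t)\geq\gamma t-\eta M\qquad(t\leq T).
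\end{equation}
By monotonicity, $X'$ and $Y'$ contain the two sets obtained from $(X_0,Y_0)$, of which the second has between $1$ and $4\eta M$ elements. Hence $b=\min Y'$ lies in $[0,W]$, and
\begin{equation}\label{near}
X'(t)\geq\kappa\gamma t-7\eta M\qquad(t\leq W).
\end{equation}

Let $\gamma'=(\kappa-\delta)\gamma$, and let $a$ minimize $X'(t)-\gamma't$ on $[-\eta W,W]$. The minimum is at most $\eta M$, so \eqref{near} gives $a\leq8\eta W/\delta\leq W/2$. It follows that $a\in X'$ and that $X'(a)\leq9\eta M/\delta$. We claim that
\[
|X'\cap[a,a+t)|+|Y'\cap[b,b+t)|\geq\gamma't+1\qquad(0<t\leq T).
\]
For $t\leq W/2$ the first term is at least $\gamma't$, by the choice of $a$, and the second is at least 1. For $t\geq W/2$ we use \eqref{far}, which shows that the left-hand side is at least
\[
X'(t-\eta W)+Y'(t-\eta W)-X'(a)\geq\gamma t-\frac{11\eta M}\delta\geq\gamma't+\frac{\delta M}2-\frac{11\eta M}\delta\geq\gamma't+1.
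\]
Lemma \ref{mann} now shows that $X'+Y'$ has at least $\gamma'(T-2W)$ elements in $[a+b,\,a+b+T-2W)$. These are elements of $X+Y$ below $T$, and $\gamma'(T-2W)\geq\gamma'T-2M$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

We deduce Theorem \ref{main2} from a statement about two sets. With $\kappa=1$ it says that finite sets of reals obey the planar Brunn--Minkowski inequality, up to a power-saving error, unless they are dense on long progressions.

\begin{theorem}\label{twosets}
Let $A,B\subseteq\R$ be finite and non-empty, let $k=|A|+|B|$, and let $1/2\leq\kappa\leq1$. Suppose that $|A\cap P|+|B\cap P'|\leq\ell/\kappa$ whenever $P$ and $P'$ are progressions of length $\ell$ with the same common difference. Then
\[
|A+B|\geq\kappa\big(|A|^{1/2}+|B|^{1/2}\big)^2-O(\ell^{1/29}k^{28/29}).
\]
\end{theorem}

We shall cut $A$ and $B$ into pieces to which Lemma \ref{robust} applies, and add the pieces in pairs along a lattice path. The next lemma chooses the path. It is modelled on the sweep in \cite{FGY} and on Bonnesen's form of the Brunn--Minkowski inequality (see \cite{GS} for discrete versions).

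\begin{lemma}\label{path}
Let $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_s\in[0,m/L]$ and $n_1,\dots,n_r,n'_1,\dots,n'_s\in[0,L]$. Give the step $(i,j)\to(i+1,j)$ weight $(\alpha_i+\beta_j)n_i$, and give the step $(i,j)\to(i,j+1)$ weight $(\alpha_i+\beta_j)n'_j$. Let $U=\sum_i\alpha_in_i$ and $V=\sum_j\beta_jn'_j$. Then some path from $(1,1)$ to $(r,s)$ has total weight at least $(U^{1/2}+V^{1/2})^2-5m$.
\end{lemma}

\begin{proof}
Let $\alpha_{i_0}$ and $\beta_{j_0}$ be the largest terms of their sequences. If either is zero, then every path works. Otherwise put $x_i=\alpha_i/\alpha_{i_0}$, $y_j=\beta_j/\beta_{j_0}$ and $\lambda=\beta_{j_0}/\alpha_{i_0}$. The two steps out of $(i,j)$ have weights at least
\[
(1+\lambda)\alpha_in_i-m(x_i-y_j)_+\qquad\text{and}\qquad(1+\lambda^{-1})\beta_jn'_j-m(y_j-x_i)_+,
\]
respectively. Call the subtracted term the \emph{loss} of the step.

Walk from $(1,1)$ to $(i_0,j_0)$, increasing $i$ if $i<i_0$ and $x_i\leq y_j$, and increasing $j$ otherwise. In the second case $j<j_0$ and $y_j\leq x_i$. So none of these steps has any loss.

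Build the rest of the path backwards from $(r,s)$, decreasing $i$ if $i>i_0$ and $x_i\leq y_j$, and decreasing $j$ otherwise. In the second case $j>j_0$ and $y_j\leq x_i$. Along this backward walk $\max\{x_i,y_j\}$ never decreases, and the loss of each step is $m$ times the increase in this maximum. So the total loss is at most $m$.

The path collects every term of $(1+\lambda)U+(1+\lambda^{-1})V$ except those with $i=r$ and $j=s$, each of which is at most $2m$. Since $\lambda U+\lambda^{-1}V\geq2(UV)^{1/2}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twosets}]
Let $\delta=(\ell/k)^{1/29}$, so that the error term is $O(\delta k)$. We may assume that $\delta\leq1/4$ and that $|A+B|\leq2k$. Since $|A+B|\geq k-1$, we may also assume that $|A|,|B|\geq\delta^2k$.

Let $m=\lfloor\delta^2k\rfloor$. By a \emph{window} we mean an interval $[x,x+L)$. Let $m_A$ and $m_B$ be the largest numbers of points of $A$ and of $B$ in a window. As $L$ grows these increase in steps of 1, so we can choose $L$ with $\max\{m_A,m_B\}=m$, say with $m_B=m$. Cover $A$ greedily from the left by $N_A$ disjoint windows, each beginning at a point of $A$, and define $N_B$ similarly. Translating the fullest window of $B$ by the initial points of these windows shows that $N_Am_B\leq|A+B|\leq2k$, and likewise $N_Bm_A\leq2k$. Thus $N_A=O(\delta^{-2})$, so $m_A\geq|A|/N_A\gg\delta^4k$, and so $N_B=O(\delta^{-4})$.

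Let $h=\delta^6k/L$. We cover $A$ by disjoint \emph{pieces} $[a_i,a_i+n_i)$, starting with $a_1=\min A$. Given $a_i$, let $\alpha_i$ be the largest multiple of $h$ such that
\begin{equation}\label{balanced}
|A\cap[a_i,a_i+t)|\geq\alpha_it\qquad(0\leq t\leq L).
\end{equation}
Then $0\leq\alpha_i\leq m/L$. Let $n_i$ minimize $|A\cap[a_i,a_i+t)|-(\alpha_i+h)t$ over $t\in[0,L]$. The minimum is negative, so $n_i>0$ and
\begin{equation}\label{piece}
|A\cap[a_i,a_i+n_i)|<(\alpha_i+h)n_i.
\end{equation}
Let $a_{i+1}$ be the least element of $A$ with $a_{i+1}\geq a_i+n_i$, and stop if there is none. The pieces have total length at most $2N_AL$, so \eqref{piece} gives $\sum_i\alpha_in_i\geq|A|-O(\delta^2k)$.

We next count the pieces. If $n_i<L$, then the choice of $n_i$ shows that $a_{i+1}=a_i+n_i$ and that
\[
|A\cap[a_{i+1},x)|\geq(\alpha_i+h)(x-a_{i+1})\qquad(a_{i+1}\leq x\leq a_i+L).
\]
Comparing this with \eqref{piece} for the next piece, we see that either $\alpha_{i+1}>\alpha_i$ or the next piece ends beyond $a_i+L$. Consequently, whenever $a_i$, $a_{i+1}$ and $a_{i+2}$ lie in one window, we have $\alpha_{i+1}\geq\alpha_i+h$. Each window therefore contains at most $m/hL+2=O(\delta^{-4})$ of the $a_i$, and there are $O(\delta^{-8})$ pieces in all. The same construction covers $B$ by $O(\delta^{-8})$ pieces $[b_j,b_j+n'_j)$, with slopes $\beta_j$ such that $\sum_j\beta_jn'_j\geq|B|-O(\delta^2k)$.

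Lemma \ref{path} now gives a path of weight at least $(|A|^{1/2}+|B|^{1/2})^2-O(\delta k)$. To a step out of $(i,j)$ we associate the interval $[a_i+b_j,\,a_i+b_j+T)$, where $T$ is $n_i$ or $n'_j$ according to the direction of the step. These intervals are disjoint. By \eqref{balanced} and its analogue for $B$, Lemma \ref{robust} applies to the non-negative parts of $A-a_i$ and $B-b_j$, with $\gamma=\alpha_i+\beta_j$. So the number of elements of $A+B$ in the interval is at least $\kappa-\delta$ times the weight of the step, minus $O(\delta^{-20}\ell)$. Summing over the $O(\delta^{-8})$ steps completes the proof, because $\delta^{-28}\ell=\delta k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\theta=2/K-\e/16$. Then $1/2<\theta<1$ and $2/\theta\geq K+\e/8$. Let $\ell=\lfloor c\e^{29}|A|\rfloor$, where $c$ is a small absolute constant. If $\ell=0$, take $P$ to be a single point of $A$.

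Otherwise, suppose that $|A\cap P|\leq\theta\ell$ for every progression $P\subseteq\R$ of length $\ell$. Theorem \ref{twosets}, with $B=\pm A$ and $\kappa=1/2\theta$, gives
\[
|A\pm A|\geq\big(K+\e/8-O(c^{1/29}\e)\big)|A|,
\]
which is a contradiction if $c$ is small. So some $P$ of length $\ell$ has $|A\cap P|>\theta\ell$. Then $P\cap\Z$ is a progression of length greater than $\ell/2$ on which $A$ has density greater than $\theta$.
\end{proof}

\subsection{Sets with doubling constant greater than 4}

The sets that prove Theorem \ref{main3} have density slightly below $2/K$ in an interval, and are not much denser on any long progression. Their doubling is nevertheless at most $K$, because their sumsets have small holes.

\begin{proof}[Proof of Theorem \ref{main3}]
Fix $d_0$ with $(3/2)^{d_0}\geq K+1$, and let $m=2d_0$. Let $p$ be a large prime, let $r$ be the least integer greater than $2p/K$, and let $S=\{2,4,\dots,2r\}\subseteq\F_p$. As $K>4$ we have $2r<p$, so $S$ is disjoint from both $-S$ and $S+1$. Choose an odd function $h:\F_p^{m-1}\to\F_p$ uniformly at random, and let
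\[
V=\{(x,y)\in\F_p\times\F_p^{m-1}:x-h(y)\in S\}.
\]
Then $V$ has density $r/p$ and is disjoint from $-V$ and from $V+e_1$, where $e_1=(1,0,\dots,0)$. An affine line in direction $e_1$ meets $V$ in $r$ points. For any other line, the size of the intersection has mean at most $r+1$, and is a sum of at most $p$ independent variables with values in $[0,2]$, one for each pair $\pm y$. By Hoeffding's inequality we can fix $h$ so that every line contains at most $5p/2K$ points of $V$.

For $0<\lambda<1/2$ let $X_\lambda\subseteq\T^m$ be the union of the cubes $p^{-1}(z+[-\lambda,\lambda]^m)$ with $z\in V$. It has measure $(2\lambda)^mr/p$, which equals $2/K$ for some $\lambda_0<1/2$. The closed sets $X_{\lambda_0}+X_{\lambda_0}$ and $X_{\lambda_0}-X_{\lambda_0}$ miss $0$ and $e_1/p$ respectively, so both have measure at most $1-\tau$ for some $\tau>0$. Choose $\lambda<\lambda_0$ so that the measure $\mu$ of $X=X_\lambda$ satisfies
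\[
2(1-\tau)/K<\mu<2/K.
\]
For the rest of this proof, implied constants may depend on everything except $N$. Choose $\alpha\in\T^m$ whose multiples are equidistributed and satisfy $\|q\alpha\|\gg q^{-1/d_0}$ for all $q\geq1$. Almost every $\alpha$ will do, by the Borel--Cantelli lemma. Let
\[
A_N=\{1\leq n\leq N:n\alpha\in X\}.
\]
Then $|A_N|\sim\mu N$, while $|A_N+A_N|$ and $|A_N-A_N|$ are at most $(2(1-\tau)+o(1))N$. So both are at most $K|A_N|$ for large $N$.

Fix $0<\eta<\min\{1,\,K/5,\,2/\mu-K\}$. Suppose that for infinitely many $N$ there is a proper generalized progression $P$ with $|P|\gg N$ that violates the stated inequality. We may assume that all $L_i\geq2$. Then $d<d_0$, and we may take $d$ to be constant. Split $P$ into progressions along its longest side, which has length $L\gg N^{1/d}$, and let $Q$ be the one on which $A_N$ is densest. Then
\begin{equation}\label{violation}
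\frac{|A_N\cap Q|}{L}>\frac1{K+\eta}\prod_{i=1}^d\Big(2-\frac1{L_i}\Big).
\end{equation}
In particular the common difference $q$ of $Q$ is $O(N/L)$. Passing to a subsequence, let $\nu$ be the weak limit of the uniform measures on $\{n\alpha:n\in Q\}$. As $X$ is closed, the left-hand side of \eqref{violation} is at most $\nu(X)+o(1)$.

If $d=1$, then $q$ is bounded, so $\nu$ is Haar measure. Then \eqref{violation} gives $\mu\geq2/(K+\eta)$, contrary to the choice of $\eta$.

Suppose that $d\geq2$. If $\hat\nu(\xi)\ne0$, then summing a geometric series shows that $\|\xi\cdot q\alpha\|=O(1/L)$. If this held for $m$ linearly independent vectors $\xi\in\Z^m$, then we would have $\|jq\alpha\|=O(1/L)$ for a fixed $j\geq1$. This is impossible, because
\[
L\|jq\alpha\|\gg L(L/N)^{1/d_0}\gg N^{1/d_0^2}.
\]
So the support of $\hat\nu$ is orthogonal to a primitive vector $z\in\Z^m$, and $\nu$ is invariant under translation by $z/p$. Each orbit of this translation has $p$ points, of which at most $5p/2K$ lie in $X$, by the choice of $h$. Thus $\nu(X)\leq5/2K$. But \eqref{violation} gives $\nu(X)\geq3/(K+\eta)$, which again contradicts the choice of $\eta$.
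\end{proof}

\section{Proof of Lemma \ref{key} and hence Theorem \ref{main1}}\label{sec:key}

\subsection{Overview of the proof}

Corollary \ref{crude} covers $A$ by long progressions of total length $O(|A|)$. We subdivide them until, on most of the resulting cells, $A$ is evenly distributed over all subprogressions. On such cells Lemma \ref{robust} shows that densities add. Apart from some trimming, $U_s$ will be the union of those on which $A$ has density at least $s$. Eberhard, Green and Manners \cite{EGM} obtain an addition rule of this kind from the arithmetic regularity lemma and Kemperman's theorem. For us, uniformity on progressions is enough, and that can be arranged by a simple energy increment.

\subsection{Preparatory lemmas}

Throughout this section $\delta$ is smaller than a suitable absolute constant.

\begin{lemma}\label{add}
Let $r\geq\delta^{-25}$, let $X,Y\subseteq\{0,\dots,r-1\}$, and let $f,g\in[2\delta,1]$. Suppose that every progression $P\subseteq\{0,\dots,r-1\}$ satisfies
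\[
\big||X\cap P|-f|P|\big|\leq\delta^{25}r\qquad\text{and}\qquad\big||Y\cap P|-g|P|\big|\leq\delta^{25}r.
\]
Then $(X+Y)(r)\geq\big(\min\{1,f+g\}-O(\delta)\big)r$.
\end{lemma}

\begin{proof}
Let $a$ minimize $X(t)-(f-\delta)t$ on $[0,r]$. The minimum is at most $0$, and $X(t)\geq ft-\delta^{25}r$. So $a\leq\delta r$, and hence $a\in X$. Choose $b\in Y$ in the same way. Let $X'$ and $Y'$ be the non-negative parts of $X-a$ and $Y-b$, and let $T=(1-2\delta)r$. Then $X'(t)+Y'(t)\geq(f+g-2\delta)t$ for $0\leq t\leq T$.

Let $\ell=\lceil\delta^{22}r\rceil$. A real progression meets an interval of integers in a progression, so every real progression $P$ of length $\ell$ satisfies
\[
|X'\cap P|+|Y'\cap P|\leq\min\{2,\,f+g+\delta\}\,\ell.
\]
We may therefore apply Lemma \ref{robust} with $1/\kappa=\max\{1,\min\{2,f+g+\delta\}\}$. Since $\kappa(f+g)\geq\min\{1,f+g\}-\delta$ and $a+b+T\leq r$, the result follows.
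\end{proof}

If $I$ is a progression, write $f_I=|A\cap I|/|I|$. We say that $I$ is \emph{$\zeta$-uniform} if $\big||A\cap P|-f_I|P|\big|\leq\zeta|I|$ for every progression $P\subseteq I$.

\begin{lemma}\label{cells}
Let $A$ and $\e$ be as in Theorem \ref{main1}, and let $0<\zeta\leq\e$. Unless $|A|\leq\exp(\zeta^{-O(1)})$, the set $A$ is covered by disjoint progressions, called \emph{cells}, with the following properties. They have the same common difference and the same length $n$, where $n\geq1/\zeta$ and $n\geq\exp(-\zeta^{-O(1)})|A|$. Their total length is at most $32|A|$, and those that are not $\zeta$-uniform have total length at most $4\zeta^2|A|$.
\end{lemma}

\begin{proof}
Let $R=\lceil4/\zeta\rceil$, $D=R\cdot R!$ and $J=\lceil\zeta^{-4}\rceil$. Let $P$ be given by Theorem \ref{main2}. If $|P|<D^J$, then $|A|\leq\exp(\zeta^{-O(1)})$. Otherwise choose a multiple $n_0$ of $D^J$ between $|P|$ and $2|P|$. By Corollary \ref{crude}, $A$ is covered by disjoint parallel progressions of length $n_0$ and total length at most $32|A|$. These are the cells of generation 0.

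To pass to the next generation, identify each cell with $\{0,\dots,n-1\}$, cut it into $R$ intervals of equal length, and split each interval into residue classes modulo $R!$. For $j\leq J$ the cells of generation $j$ are then parallel progressions of length $n_0/D^j$.

Let $F_j$ be the function that equals $f_I$ on each cell $I$ of generation $j$. We have $\sum F_{j+1}^2-\sum F_j^2=\sum(F_{j+1}-F_j)^2$ and $\sum F_J^2\leq|A|$. So for some $j<J$,
\[
\sum(F_{j+1}-F_j)^2\leq\zeta^4|A|.
\]
We take the cells of this generation. By the Cauchy--Schwarz inequality, those with $\sum_I|F_{j+1}-F_j|>\zeta|I|/2$ have total length at most $4\zeta^2|A|$.

Let $I=\{0,\dots,n-1\}$ be any other cell, and let $P'\subseteq I$ be a progression. If its common difference exceeds $R$, then $|P'|\leq2n/R\leq\zeta n$. If not, then $P'$ is a union of cells of generation $j+1$ together with at most $2n/R\leq\zeta n/2$ further points. In both cases $\big||A\cap P'|-f_I|P'|\big|\leq\zeta n$, so $I$ is $\zeta$-uniform.
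\end{proof}

\subsection{The level sets}

We can now prove Lemma \ref{key}. Apply Lemma \ref{cells} with $\zeta=\delta^{26}$, and let $q$ be the common difference of the cells. Put $r=\lceil\delta n\rceil$ and $Q=\{0,q,\dots,(r-1)q\}$. Note that $r\geq\delta^{-25}$ and $\zeta n\leq\delta^{25}r$.

Call a cell $I$ \emph{good} if it is $\zeta$-uniform and $f_I\geq2\delta$. The good cells contain all but $O(\delta|A|)$ points of $A$. Let $I'$ be obtained from $I$ by deleting its first $2r$ and its last $2r$ terms. Let $\theta$ be the largest value of $f_I$ over good cells, and define
\[
U_0=A+Q,\qquad U_s=\bigcup_{I\text{ good},\ f_I\geq s}I'\quad(0<s\leq\theta),\qquad\rho(z)=\frac{|(A\pm A)\cap(z+Q)|}r.
\]
The sets $U_s$ are non-empty, and each has size at most twice the total length of the cells, and hence at most $64|A|$.

The set $U_0$ contains $A$. It is the disjoint union of its maximal subprogressions of common difference $q$, each of which has length at least $r$. So there are at most $64|A|/r\leq\exp(\delta^{-O(1)})$ of them, which proves (i). For (ii), we have
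\[
\int_0^\theta|U_s|\,ds=\sum_{I\text{ good}}f_I|I'|\geq(1-O(\delta))|A|.
\]

It remains to prove (iii). Each element of $A\pm A$ lies in $r$ translates of $Q$, so $\sum_z\rho(z)=|A\pm A|$. Let $x\in U_s$ and $y\in U_{s'}$, where $s'>0$ and $s+s'\leq1$, and let $J$ be the good cell with $y\in J'$.

Suppose first that $s=0$, and write $x=a+b$ with $a\in A$ and $b\in Q$. Then $P=y\pm(b+Q)$ is a progression of length $r$ inside $J$, and $a\pm P=x\pm y+Q$. Therefore
\[
\rho(x\pm y)\geq|A\cap P|/r\geq f_J-\delta\geq s'-\delta.
\]

Now suppose that $s>0$, and let $I$ be the good cell with $x\in I'$. Then $x+Q\subseteq I$ and $y\pm Q\subseteq J$. So the sets
\[
X=\{0\leq i<r:x+iq\in A\}\qquad\text{and}\qquad Y=\{0\leq i<r:y\pm iq\in A\}
\]
satisfy the hypotheses of Lemma \ref{add}, with $f=f_I$ and $g=f_J$. If $i\in X+Y$, then $x\pm y+iq\in A\pm A$. Hence
\[
\rho(x\pm y)\geq\min\{1,f_I+f_J\}-O(\delta)\geq s+s'-O(\delta).
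\]
This proves Lemma \ref{key}, and with it Theorem \ref{main1}.\qed

\end{document}
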